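\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Non-uniqueness for the Navier--Stokes--Darcy system]{Fluid--porous media interaction: non-uniqueness in critical spaces and loss of the Beavers--Joseph condition}
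\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes--Darcy system with the Beavers--Joseph or the Beavers--Joseph--Saffman condition. For the Navier--Stokes equations with no-slip condition, solutions are unique in the critical class $C([0,T];L^3)$. We show that this fails at a porous interface, in every smooth geometry and without forces. Every regular solution, including the state of rest, branches into a continuum of solutions in $C([0,T];W^{1,3/2})\subset C([0,T];H^{1/2})$ which are strong solutions away from one point of the interface. The result is sharp: uniqueness holds in the class $\nabla u\in C([0,T];L^{3/2,r})$ if and only if $r=1$. Moreover, every smooth solution of the bulk equations which merely conserves mass across the interface is a limit in $C([0,T];L^3)$ of solutions of the full system. It is also a limit of regular solutions whose forces tend to zero in $L^\infty(0,T;L^1)$.
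\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid in contact with a saturated porous body is usually modelled by the Navier--Stokes equations in the fluid region $\Omega_f$ and by Darcy's law in the porous region $\Omega_p$. Three conditions are imposed on the interface $\Gamma$. The first is conservation of mass. The second equates the normal stress of the fluid with the pore pressure. The third is the slip law of Beavers and Joseph \cite{BJ}, or its simplification by Saffman \cite{Saf}, which was justified by J\"ager and Mikeli\'c \cite{JM}. For the theory of weak solutions we refer to Girault and Rivi\`ere \cite{GR}, to Cao, Gunzburger, Hua and Wang \cite{CGHW} and to the survey \cite{DQ}.

The question of uniqueness was taken up by Binz, Hieber and Roy \cite{BHR}, see also \cite{BHR2} for deformable media. They constructed strong solutions for data in the critical spaces $B^{3/q-1}_{q,r}$ under Saffman's law, and for data in $H^{1/2}$ under the Beavers--Joseph law with small friction. These solutions are continuous with values in the critical space, and they are unique within a class of maximal regularity.

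For the classical Navier--Stokes equations no such auxiliary class is needed. By a theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}, there is at most one solution in $C([0,T];L^3)$, whether or not its dissipation is finite. Another proof is due to Meyer \cite{Mey}, and domains with no-slip condition were treated by Lions and Masmoudi \cite{LM} and Monniaux \cite{Mon}. The known examples of non-uniqueness, such as those of Buckmaster and Vicol \cite{BV}, Cheskidov and Luo \cite{CL}, Albritton, Bru\'e and Colombo \cite{ABC} and Coiculescu and Palasek \cite{CP}, therefore lie outside this class.

In this article we determine what becomes of this uniqueness theorem at a porous interface. The following results hold in every smooth geometry, for both slip laws and for all values of the physical constants.

First, \emph{uniqueness fails in critical spaces}. Every regular solution of the unforced system, in particular the state of rest, branches at any given time into a continuum of solutions with velocity in $C([0,T];W^{1,3/2})$. This class is contained in the Fujita--Kato class $C([0,T];H^{1/2})$. The new solutions are strong away from a single, prescribed point of $\Gamma$ (Theorem \ref{thm:nonunique}). We also locate the exact threshold: among solutions with $\nabla u\in C([0,T];L^{3/2,r})$, uniqueness holds for $r=1$ and for no $r>1$ (Theorem \ref{thm:unique}).

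Secondly, \emph{both stress conditions are lost under strong limits in the critical norm}. Take any smooth Navier--Stokes flow and any smooth Darcy flow which are coupled by conservation of mass alone. This pair is a limit in $C([0,T];L^3\times H^1)$ of solutions of the full system. It is also a limit of regular solutions, driven by forces that tend to zero in the scaling invariant space $L^\infty(0,T;L^1)$ (Theorem \ref{thm:loss}). So the phenomenon is visible within the class where uniqueness holds.

The mechanism is the following. A point force $F$, acting perpendicularly on the traction-free boundary of the half-space $\{x_3>0\}$ and pointing into the fluid, produces the normal velocity $u_3=F/(4\pi\mu|x|)$ on that boundary. The fluid which crosses the boundary carries in the momentum $u_3^2$ per unit area and time. This quantity has a sign. Hence the force $F(\rho)$ that is felt at distance $\rho$ formally obeys
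\[
\rho F'(\rho)=\frac{F(\rho)^2}{8\pi\mu^2},\qquad\text{so that}\qquad F(\rho)=\Big(\frac1{F(1)}+\frac{\log(1/\rho)}{8\pi\mu^2}\Big)^{-1}.
\]
For every $F(1)>0$ we find $F(0+)=0$. One thus expects a jet that sustains itself, with no force at its origin and with a freely adjustable strength. Nothing of this kind exists in the interior, where steady singularities of size $o(1/|x|)$ are removable \cite{KK}.

Logarithmic singularities of this type are known for the scalar equation $-\Delta u=u^{d/(d-2)}$ from the work of Aviles \cite{Avi} and Pacard \cite{Pac}. Ni and Sacks \cite{NS}, Terraneo \cite{Ter} and Takahashi \cite{Tak} used them to obtain non-uniqueness for the corresponding heat equation. These are the closest precedents of our construction. We are not aware of an earlier example for the Navier--Stokes equations.

The main difficulty is that the error of the formal jet is smaller than the jet only by a logarithm, so that it cannot be removed in a subcritical space. We therefore construct an exact jet in the half-space, by coupling a recursion for the forces on dyadic shells with an equation for the remainder. The jet depends holomorphically on its total force, which may be oblique. Curvature, time dependence and the coupling to Darcy's law are then perturbations in the energy space. Finally, a fine array of weak jets imitates an arbitrary load on $\Gamma$, in the spirit of the strange term of Cioranescu and Murat \cite{CM}.

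Our singular solutions have finite kinetic energy but infinite dissipation. Uniqueness in the energy class $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is not decided here.

\section{Description of the model: interface conditions and weak solutions}

Let $\Omega_f,\Omega_p\subset\R^3$ be disjoint bounded domains with smooth boundaries $\partial\Omega_p=\Gamma\cup\Gamma_1$ and $\partial\Omega_f=\Gamma\cup\Gamma_2$. Here $\Gamma,\Gamma_1,\Gamma_2$ are non-empty, pairwise disjoint closed surfaces. We denote by $n$ the outer normal of $\Omega_f$ and by the subscript $\tau$ the tangential part of a vector. Let $0<T<\infty$. The pore pressure $p$, the velocity $u$ and the fluid pressure $\pi$ satisfy
\begin{equation}\label{eq:bulk}
\left\{
\begin{aligned}
\partial_tp-k\Delta p&=0&&\text{in }(0,T)\times\Omega_p,\\
\partial_tu+u\cdot\nabla u-\dv\sigma=f,\quad \dv u&=0&&\text{in }(0,T)\times\Omega_f,\\
p=0\ \text{ on }(0,T)\times\Gamma_1,\qquad u&=0&&\text{on }(0,T)\times\Gamma_2,
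\end{aligned}
\right.
\end{equation}
where $\sigma=2\mu D(u)-\pi\mathbb I$, $D(u)$ is the symmetric gradient and $\mu,k>0$. On $(0,T)\times\Gamma$ we require conservation of mass,
\begin{equation}\label{eq:mass}
u\cdot n=-k\nabla p\cdot n,
\end{equation}
and the two \emph{stress conditions}
\begin{equation}\label{eq:stress}
-n\cdot\sigma n+\tfrac{\theta}{2}|u|^2=p,\qquad (\sigma n)_\tau=-\beta\,(u+\kappa k\nabla p)_\tau .
\end{equation}
The constants $\beta\ge0$, $\kappa\in\R$ and $\theta\in\{0,1\}$ are arbitrary. The choice $\kappa=1$ is the \emph{Beavers--Joseph condition} and $\kappa=0$ is the \emph{Beavers--Joseph--Saffman condition}. The model of \cite{BHR} has $\theta=0$. The choice $\theta=1$ is the variant with dynamic pressure used in \cite{GR}, for which convection does not contribute to the energy balance.

Let $V$ be the space of solenoidal fields in $H^1(\Omega_f)$ that vanish on $\Gamma_2$, and put
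\[
\V:=V\times H^1_{\Gamma_1}(\Omega_p),\qquad \E:=H^1(0,T;\V),\qquad \F:=H^1(0,T;\V').
\]
For $X=(u,p)$ and $\Phi=(\varphi,\zeta)$ we set $(X,\Phi):=\int_{\Omega_f}u\cdot\varphi+\Lambda\int_{\Omega_p}p\zeta$ and
\begin{align*}
\fa(X,\Phi):={}&2\mu\int_{\Omega_f}D(u):D(\varphi)+\int_\Gamma(pn+\beta u_\tau)\cdot\varphi+\beta\kappa k\langle\nabla_\Gamma p,\varphi\rangle_\Gamma\\
&+\Lambda\Big(k\int_{\Omega_p}\nabla p\cdot\nabla\zeta-\int_\Gamma(u\cdot n)\zeta\Big).
\end{align*}
The bracket is the duality between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. The weight $\Lambda>0$ is fixed in Section \ref{sec:prelim} and does not affect the notion of solution. We write
\[
N(u,w):=\sum_{i=1}^3u_i(\partial_iw-\theta\nabla w_i),\qquad\text{so that}\quad N(u,u)=u\cdot\nabla u-\tfrac\theta2\nabla|u|^2,
\]
and define the \emph{residual} of $X$ by
\[
\cR_f(X)\Phi:=\frac{d}{dt}(X,\Phi)+\fa(X,\Phi)+\int_{\Omega_f}\big(N(u,u)-f\big)\cdot\varphi .
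\]
Here $\Phi$ ranges over the elements of $\V$ that are smooth up to the boundary. They are dense in $\V$.

\begin{definition}
Let $f\in L^1((0,T)\times\Omega_f)$. A \emph{weak solution} of \eqref{eq:bulk}--\eqref{eq:stress} is a pair $X=(u,p)$ with
\[
u\in C([0,T];L^3)\cap L^1(0,T;W^{1,3/2}),\qquad p\in C([0,T];L^2)\cap L^2(0,T;H^1_{\Gamma_1}),
\]
$\dv u=0$ and $u|_{\Gamma_2}=0$, such that $\cR_f(X)\Phi=0$ in $\mathcal D'(0,T)$ for all smooth $\Phi\in\V$. It is \emph{regular} if $X\in\E$. It is \emph{strong away from} a finite set $\Sigma\subset\Gamma$ if, for almost every $t$, both components are of class $H^2$ up to the boundary outside every neighbourhood of $\Sigma$, the equations hold almost everywhere, and \eqref{eq:mass}, \eqref{eq:stress} hold on $\Gamma\setminus\Sigma$ in the sense of traces.
\end{definition}

This is the usual variational formulation. The convective term is an integrable function and has not been integrated by parts.

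\section{Preliminaries: function spaces, Stokes operator, coupled form}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ with a constant that may depend on the geometry, the physical constants and the exponents of the spaces involved. Further dependences are indicated where they occur.

\subsection{Function spaces}
For $1\le r\le\infty$ let $L^{a,r}$ denote the Lorentz spaces, and put
\[
\cW_r:=\{u\in W^{1,1}(\Omega_f):\ \nabla u\in L^{3/2,r},\ \dv u=0,\ u|_{\Gamma_2}=0\},\qquad\|u\|_{\cW_r}:=\|\nabla u\|_{L^{3/2,r}}.
\]
These spaces are critical for the Navier--Stokes scaling. They increase with $r$, and they all contain $V$. Sobolev's embeddings and real interpolation \cite{BL} give
\begin{equation}\label{eq:emb}
\cW_{3/2}\subset W^{1,3/2}\subset H^{1/2}\subset L^3,\qquad \cW_r\subset L^{3,r}\cap B^{3/q-1}_{q,r}\quad(\tfrac32<q<3),\qquad H^1\subset L^{6,2}.
\end{equation}
Moreover $\cW_\infty\subset W^{1,6/5}\subset L^2$. The trace maps $W^{1,6/5}$ into $L^{4/3}(\Gamma)$ and $H^1$ into $L^4(\Gamma)$. H\"older's inequality in Lorentz spaces yields
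\begin{equation}\label{eq:tri}
\int_{\Omega_f}\big(|N(u,w)|+|N(w,u)|\big)|\varphi|\lesssim\|u\|_{\cW_\infty}\|w\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}

\subsection{The Stokes operator with traction boundary conditions}
Let $B_\rho^+:=\{x\in\R^3:|x|<\rho,\ x_3>0\}$. The traction problem for the Stokes system is elliptic in the sense of Agmon, Douglis and Nirenberg \cite{ADN}, see also \cite[Section IV.7]{BF}. In particular, an $H^1$-solution $z$ of the homogeneous Stokes system in $B^+_\rho$ with zero traction on $\{x_3=0\}$ is smooth up to the flat boundary, as is its pressure, and
\begin{equation}\label{eq:local}
\sup_{B^+_{\rho/2}}\big(|z|+\rho|\nabla z|\big)\lesssim\rho^{-1/2}\big(\|\nabla z\|_{L^2(B_\rho^+)}+\|z\|_{L^6(B_\rho^+)}\big).
\end{equation}

The next facts are needed only in Section \ref{sec:unique}. Let $L^a_\sigma$ be the space of solenoidal fields in $L^a(\Omega_f)$ with vanishing normal component on $\Gamma_2$, and let $\mathsf P$ be the orthogonal projection onto $L^2_\sigma$. Let $\mathsf A$ be the self-adjoint operator in $L^2_\sigma$ given by the form $2\mu\int D(u):D(\varphi)$ on $V$. Its eigenfunctions are smooth. For $1<a<\infty$, the projection $\mathsf P$ is bounded in $L^a$, and $e^{-t\mathsf A}$ defines an analytic semigroup on $L^a_\sigma$ whose generator has its domain in $W^{2,a}$, see \cite{Pru} and \cite[Chapter 7]{PS}. By the Gagliardo--Nirenberg inequality, $e^{-t\mathsf A}\mathsf P$ maps $L^{a}$ to $W^{1,a}$ with norm $O(t^{-1/2})$, and for $a<3$ it maps $L^{a'}$ to $L^\infty$ with norm $O(t^{-3/(2a')})$. By duality it extends to $L^1$, and for $0<t\le1$
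\begin{equation}\label{eq:sg}
\|e^{-t\mathsf A}\mathsf Pg\|_{W^{1,6/5}}\lesssim t^{-3/4}\|g\|_{L^1},\qquad\|e^{-t\mathsf A}\mathsf Pg\|_{H^1}\lesssim t^{-5/4}\|g\|_{L^1}.
\end{equation}

\subsection{The coupled form}
The form $\fa$ is bounded on $\V\times\V$. Following \cite{CGHW}, we choose $\Lambda$ so large that the term $\beta\kappa k\langle\nabla_\Gamma p,u\rangle_\Gamma=O(\|p\|_{H^1}\|u\|_{H^1})$ is absorbed by the two volume integrals, using Korn's and Poincar\'e's inequalities. The other boundary terms are of lower order, because $\|w\|_{L^2(\Gamma)}^2\lesssim\|w\|_{L^2}\|w\|_{H^1}$. Hence
\begin{equation}\label{eq:garding}
\fa(X,X)\ge c_1\|X\|_\V^2-C_1(X,X),\qquad X\in\V,
\end{equation}
with $c_1>0$. If $\kappa=0$ we take $\Lambda=1$. The coupling terms then cancel, and \eqref{eq:garding} holds with $C_1=0$.

\section{Main results}

\begin{theorem}[Non-uniqueness in critical spaces]\label{thm:nonunique}
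Let $(\bar u,\bar p)$ be a regular solution on $[0,T]$ with $f=0$, for instance $(\bar u,\bar p)=(0,0)$. Let $x_0\in\Gamma$, let $I\subset(0,T)$ be open and non-empty, and let $r_0>1$, $\delta>0$. Then there is a weak solution $(u,p)$ with $f=0$, strong away from $x_0$, with the following properties.
\begin{enumerate}[(i)]
\item $(u,p)=(\bar u,\bar p)$ on $[0,\inf I]$. In particular, the initial data agree.
\item $(u,p)\in C([0,T];\cW_r\times H^1(\Omega_p))$ for every $r>1$, and its distance from $(\bar u,\bar p)$ in the space with $r=r_0$ is at most $\delta$.
\item $u(t)\in H^1(\Omega_f)$ for $t\notin I$. For $t\in I$ and $\nu:=-n(x_0)$,
\[
\rho\log\tfrac1\rho\;u(t,x_0+\rho x)\longrightarrow\frac{4\mu}{2-\theta}\Big(\frac{\nu}{|x|}+\frac{(\nu\cdot x)x}{|x|^3}\Big)\quad\text{in }H^1_{\rm loc}(\{x\cdot\nu>0\})\text{ as }\rho\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Different pairs $(x_0,I)$ give different solutions. By \eqref{eq:emb} they are continuous with values in $H^{1/2}$ and in $B^{3/q-1}_{q,r}$ for all $\frac32<q<3$ and $r>1$. For positive times, the unforced strong solutions of \cite{BHR} are smooth in $t$ with values in $W^{2,q}\times W^{2,q}$, by the parameter trick \cite[Section 5.2]{PS}. Thus Theorem \ref{thm:nonunique} applies to them on every interval $[t_0,T]$ with $t_0>0$. For $\frac32<q<3$, uniqueness among solutions that are continuous in the critical space therefore fails for \emph{every} initial datum admitted in \cite{BHR}.
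\end{remark}

The restriction $r>1$ cannot be removed.

\begin{theorem}[Uniqueness at the endpoint]\label{thm:unique}
Two weak solutions with the same initial data and the same force coincide if both velocities belong to $C([0,T];\cW_1)$. In particular, regular solutions are unique.
\end{theorem}

The next result shows how large the set of solutions is. No smallness is assumed.

\begin{theorem}[Loss of the stress conditions]\label{thm:loss}
Let $\bar u,\bar\pi,\bar p$ be smooth up to the boundary for $0\le t\le T$. Assume that they satisfy \eqref{eq:bulk} with $f=0$ and \eqref{eq:mass}, but not necessarily \eqref{eq:stress}. Let $\delta>0$. Then
\begin{equation}\label{eq:approx}
\sup_{0\le t\le T}\big(\|u(t)-\bar u(t)\|_{L^3}+\|p(t)-\bar p(t)\|_{H^1}\big)\le\delta
\end{equation}
holds for
\begin{enumerate}[(a)]
\item some weak solution $(u,p)$ of \eqref{eq:bulk}--\eqref{eq:stress} with $f=0$, which is strong away from finitely many points and satisfies $u\in C([0,T];\cW_r)$ for every $r>1$;
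\item some regular solution $(u,p)$ of \eqref{eq:bulk}--\eqref{eq:stress} with a force $f\in C([0,T];L^{3/2})$ such that $\sup_t\|f(t)\|_{L^1}\le\delta$.
\end{enumerate}
If $\bar u,\bar\pi,\bar p$ satisfy \eqref{eq:stress} at $t=0$, then in both cases one can achieve $(u,p)(0)=(\bar u,\bar p)(0)$.
\end{theorem}

\begin{remark}
For example, $\bar u$ may be the restriction of a Navier--Stokes flow that passes through $\Omega_p$ as if the porous body were absent. Part (b) contrasts with the situation in $\R^3$, where a force that is small in $L^\infty(0,T;L^1)$ produces a small solution from rest \cite{CK}.
\end{remark}

\begin{cor}[Steady flows without forces]\label{cor:steady}
Let $\kappa=0$ and $x_0\in\Gamma$. There are time-independent weak solutions with $f=0$ which are strong away from $x_0$, have the singularity of Theorem \ref{thm:nonunique}(iii) at $x_0$, and are arbitrarily small in $W^{1,3/2}\times H^1$.
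\end{cor}

\section{The linearized system}

\subsection{The Stokes system in the half-space}
Here and in Section \ref{sec:jets}, vector fields may be complex valued, and all products are bilinear. For $F\in\C^3$ consider the classical solution of Boussinesq and Cerruti,
\begin{equation}\label{eq:stokeslet}
S_F(x):=\frac1{4\pi\mu}\Big(\frac F{|x|}+\frac{(F\cdot x)x}{|x|^3}\Big)=\curl\frac{F\times x}{4\pi\mu|x|}.
\end{equation}
With the pressure $F\cdot x/(2\pi|x|^3)$, its stress is $\sigma_F=-\frac3{2\pi}|x|^{-5}(F\cdot x)\,x\otimes x$. This tensor is divergence free, and $\sigma_Fe_3=0$ on $\{x_3=0\}$. Let
\[
\cV:=\{\psi\in L^6(\R^3_+):\nabla\psi\in L^2(\R^3_+),\ \dv\psi=0\}.
\]
Integrating by parts outside a small half-ball, we obtain
\begin{equation}\label{eq:green}
2\mu\int_{\R^3_+}D(S_F):D(\psi)=\int_{\R^3_+}\sigma_F:\nabla\psi=F\cdot\psi(0)
\end{equation}
for all $\psi\in\cV$ that are smooth near $0$. By the inequalities of Korn and Sobolev, every $g\in L^{6/5}(\R^3_+)$ determines a unique $\cG g\in\cV$ with
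\[
2\mu\int_{\R^3_+}D(\cG g):D(\psi)=\int_{\R^3_+}g\cdot\psi\quad(\psi\in\cV),\qquad\text{and}\qquad\|\nabla\cG g\|_{L^2}\lesssim\|g\|_{L^{6/5}}.
\]

For $j\ge0$ let $A_j:=\{x\in\R^3_+:2^{-j-1}<|x|<2^{-j}\}$. We measure velocities and forces by the scaling invariant norms
\[
[U]_j:=2^{-j/2}\|\nabla U\|_{L^2(A_j)}+2^{j/2}\|U\|_{L^2(A_j)},\qquad|g|_j:=2^{-j/2}\|g\|_{L^{6/5}(A_j)}.
\]
Rescaling to $j=0$ shows that, uniformly in $j$ and for $\psi\in\cV$,
\begin{equation}\label{eq:shell}
[S_F]_j\lesssim|F|,\quad[\psi]_j\lesssim2^{-j/2}\|\nabla\psi\|_{L^2},\quad\|g\|_{L^1(A_j)}\lesssim|g|_j,\quad|N(U,\tilde U)|_j\lesssim[U]_j[\tilde U]_j .
\end{equation}

\begin{lemma}\label{lem:half}
Let $g\in L^{6/5}(\R^3_+)$ vanish outside $A_j$, and let $M:=\int g$. Then
\[
\big[\cG g-1_{\{i\le j\}}S_M\big]_i\lesssim2^{-|i-j|}|g|_j\qquad\text{for all }i\ge0 .
\]
\end{lemma}

\begin{proof}
We have $\|\nabla\cG g\|_{L^2}\lesssim2^{j/2}|g|_j$. For $|i-j|\le2$ the claim thus follows from \eqref{eq:shell}. For $i>j+2$, estimate \eqref{eq:local} with $\rho=2^{-j-1}$ gives $|\cG g|+2^{-j}|\nabla\cG g|\lesssim2^j|g|_j$ on $A_i$, and hence $[\cG g]_i\lesssim2^{j-i}|g|_j$.

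Let $i<j-2$, and let $\ell$ be a linear functional on $H^1(A_i)$ of norm one with respect to $[\,\cdot\,]_i$. Define $z\in\cV$ by $2\mu\int D(z):D(\psi)=\ell(\psi)$ for $\psi\in\cV$. Then $\|\nabla z\|_{L^2}\lesssim2^{-i/2}$. By \eqref{eq:local}, $z$ is smooth and $|\nabla z|\lesssim2^i$ on $B^+_{2^{-i-2}}$. Clearly $\ell(\cG g)=\int g\cdot z$.

We claim that $\ell(S_M)=M\cdot z(0)$. Cutting off the vector potential in \eqref{eq:stokeslet}, we find $\tilde S\in\cV$ which equals $S_M$ for $|x|\ge2^{-i-3}$. The field $S_M-\tilde S$ is solenoidal and of class $W^{1,1}$. On its support, $z$ is a smooth, traction-free solution of the homogeneous Stokes system. Therefore $\int D(z):D(S_M-\tilde S)=0$, and \eqref{eq:green} gives
\[
\ell(S_M)=\ell(\tilde S)=2\mu\int D(z):D(S_M)=M\cdot z(0).
\]
It follows that $|\ell(\cG g-S_M)|=|\int g\cdot(z-z(0))|\lesssim2^{i-j}|g|_j$.
\end{proof}

\subsection{The coupled system}
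Fix $(\bar u,\bar p)\in\E$. For $W=(w,w_p)\in\V$ define $\mathsf L(t)W\in\V'$ by
\[
\langle\mathsf L(t)W,\Phi\rangle:=\fa(W,\Phi)+\int_{\Omega_f}\big(N(\bar u(t),w)+N(w,\bar u(t))\big)\cdot\varphi .
\]

\begin{lemma}\label{lem:linear}
There is a bounded linear operator $\mathcal S\colon\F\to\E$ such that $W=\mathcal SR$ solves $W'+\mathsf LW=R$. If $R$ vanishes on $[0,t_0]$ for some $t_0\ge0$, then so does $W$.
\end{lemma}

\begin{proof}
For $\Phi=W$ the integral above is $O(\|\bar u\|_{H^1}\|w\|_{L^2}^{1/2}\|w\|_{H^1}^{3/2})$. Hence $\mathsf L(t)$ satisfies an inequality of the form \eqref{eq:garding} uniformly in $t$, and $\lambda+\mathsf L(0)\colon\V\to\V'$ is invertible for some $\lambda>0$. Let $W$ be the unique variational solution with initial value $W_0:=(\lambda+\mathsf L(0))^{-1}R(0)$. The last assertion is then clear.

To see that $W\in\E$, we use Galerkin spaces containing $W_0$. The derivative $Y$ of the Galerkin solution satisfies $Y(0)=\lambda W_0$ and the projected equation $Y'+\mathsf LY=R'-\mathsf L'W$. By \eqref{eq:tri},
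\[
\frac d{dt}(Y,Y)+c_2\|Y\|_\V^2\le C(Y,Y)+C\|R'\|^2_{\V'}+C\|\partial_t\bar u\|_{H^1}^2\Big(\|W_0\|_\V^2+\int_0^t\|Y\|^2_\V\Big),
\]
with $c_2>0$ and $C$ depending on $\bar u$ and $T$. Since $\|\partial_t\bar u\|^2_{H^1}$ is integrable, Gronwall's lemma bounds $Y$ in $L^2(0,T;\V)$ by a multiple of $\|R\|_\F$. This bound passes to the limit.
\end{proof}

The following consequence turns approximate singular solutions into exact ones.

\begin{proposition}\label{prop:perturb}
For every $(\bar u,\bar p)\in\E$ there are $\delta_0,C_0>0$ with the following property. Let $Z\in C([0,T];\cW_{3/2})$ and $f\in C([0,T];L^1)$. Assume that $R:=\cR_f(\bar u+Z,\bar p)$ extends to an element of $\F$ and that
\[
\|Z\|_{C^{0,1}([0,T];\cW_\infty)}+\|R\|_\F\le\delta_0 .
\]
Then there is $W=(w,w_p)\in\E$ with $\|W\|_\E\le C_0\|R\|_\F$ such that $(\bar u+Z+w,\bar p+w_p)$ is a weak solution with force $f$. If $R$ vanishes on $[0,t_0]$, then so does $W$.
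\end{proposition}

\begin{proof}
It suffices to solve
\[
W=-\mathcal S\big(R+N(Z,w)+N(w,Z)+N(w,w)\big)
\]
in $\E$. By \eqref{eq:tri}, the product rule and the embedding $\E\subset C([0,T];\V)$, the terms containing $Z$ define an operator from $\E$ to $\F$ of norm $O(\delta_0)$, and $N$ is a bounded bilinear map from $\E\times\E$ to $\F$. For small $\delta_0$, the contraction principle applies in the ball of radius $2\|\mathcal S\|\|R\|_\F$. If $R$ vanishes on $[0,t_0]$, so do all iterates starting from $W=0$.
\end{proof}

\section{Self-sustained jets}\label{sec:jets}

\subsection{Jets in the half-space}
We write $F=(F',F_3)$. The total force which the convective term of $S_F$ exerts on one shell is
\[
Q(F):=-\int_{A_j}N(S_F,S_F).
\]
The integrand is the divergence of $S_F\otimes S_F-\frac\theta2(S_F\cdot S_F)\mathbb I$, which is homogeneous of degree $-2$. So $Q$ does not depend on $j$, and the fluxes through the two hemispheres cancel. On $\{x_3=0\}$ we have $4\pi\mu|x|S_F=F+(F'\cdot\hat x)\hat x$ with $\hat x=x/|x|$. Therefore
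\begin{equation}\label{eq:Q}
\begin{aligned}
Q(F)&=\int_{\frac12<|x'|<1}\Big((S_F)_3S_F-\frac\theta2(S_F\cdot S_F)e_3\Big)dx'\\
&=\frac{\log2}{8\pi\mu^2}\Big(\frac32F_3F',\ \Big(1-\frac\theta2\Big)F_3^2-\frac{5\theta}4F'\cdot F'\Big).
\end{aligned}
\end{equation}
In particular, for $b\in\C$ and $d\in\C^3$,
\begin{equation}\label{eq:Qexp}
\begin{gathered}
Q(be_3+d)=cb^2e_3+cb\,\mathsf Kd+Q(d),\\
c:=\frac{(2-\theta)\log2}{16\pi\mu^2},\qquad\mathsf K:=\operatorname{diag}\Big(\frac3{2-\theta},\frac3{2-\theta},2\Big).
\end{gathered}
\end{equation}
The construction rests on two facts: $c$ is positive, and all eigenvalues of $\mathsf K$ are at least $\frac32$.

In the next proposition, $J=\infty$ gives the singular jet, while $J<\infty$ gives a jet that is regularized at scale $2^{-J}$ by a small force.

\begin{proposition}\label{prop:jet}
There is $\varepsilon>0$ with the following property. Let $J\in\{2,3,\dots\}\cup\{\infty\}$ and
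\[
F\in\cK:=\{F\in\C^3:\ |\operatorname{Im}F_3|<\operatorname{Re}F_3<\varepsilon,\ |F'|<\varepsilon|F_3|\}.
\]
Then there are a solenoidal field $Y_F\in W^{1,1}(\R^3_+)$ and a force $G_F$, both vanishing outside $B_1^+$ and real for real $F$, such that the following holds with implicit constants independent of $F$ and $J$.
\begin{enumerate}[(a)]
\item For each $j\ge0$ the map $F\mapsto Y_F\in H^1(A_j)$ is holomorphic, and $[Y_F]_j\lesssim|F|/(1+|F|j)$.
\item Let $\psi$ be smooth and solenoidal on $\overline{B_1^+}$, with mean value $\langle\psi\rangle$. Then
\[
E_F(\psi):=\int_{B_1^+}2\mu D(Y_F):D(\psi)+\big(N(Y_F,Y_F)-G_F\big)\cdot\psi
\]
is holomorphic in $F$, and $|E_F(\psi)+F\cdot\langle\psi\rangle|\lesssim|F|\,\|\nabla\psi\|_{L^2(B_1^+)}+|F|^2|\langle\psi\rangle|$.
\item If $J=\infty$, then $G_F=0$ and $[\,cj\,Y_F-S_{e_3}]_j\to0$ as $j\to\infty$.
\item If $J<\infty$, then $\|G_F\|_{L^1}\lesssim1/J$, and $F\mapsto(Y_F,G_F)\in H^1\times L^{3/2}$ is holomorphic with norm at most $C_J|F|$.
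\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} We look for a field $U$ on $B_1^+$ of the form $U=S_{a_j}+v_j$ on $A_j$, with $a_j\in\C^3$ and $v_j\in H^1(A_j)$. At this stage we require neither continuity between the shells nor $\dv U=0$. Put
\[
g_j:=-1_{A_j}N(U,U),\qquad M_j:=\int g_j .
\]
We shall solve
\begin{equation}\label{eq:system}
a_0=F,\qquad a_{j+1}=a_j-M_j,\qquad v_i=\sum_{j\ge0}\big(\cG g_j-1_{\{i\le j\}}S_{M_j}\big)\Big|_{A_i}.
\end{equation}
Let
\[
m:=|F_3|,\qquad s_j:=1+mj,\qquad\omega_j:=\frac m{s_j},\qquad b_j:=\frac{F_3}{1+cF_3j}.
\]
Since $\operatorname{Re}F_3\ge m/\sqrt2$, the numbers $|b_j|$ and $\omega_j$ are comparable. Also $b_{j+1}=b_j/(1+cb_j)$. We write $a_j=b_je_3+d_j$. By \eqref{eq:Qexp}, the first two equations in \eqref{eq:system} become $d_0=(F',0)$ and
\[
d_{j+1}=(\mathbb I-cb_j\mathsf K)d_j+\xi_j,\qquad\xi_j:=(b_j-b_{j+1}-cb_j^2)e_3-Q(d_j)-\big(M_j-Q(a_j)\big).
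\]
Equivalently,
\begin{equation}\label{eq:d}
d_j=\Pi_{0,j}(F',0)+\sum_{i<j}\Pi_{i+1,j}\,\xi_i,\qquad\Pi_{i,j}:=\prod_{i\le l<j}(\mathbb I-cb_l\mathsf K).
\end{equation}
For an eigenvalue $\lambda$ of $\mathsf K$ and small $\varepsilon$ we have $|1-\lambda cb_l|\le|b_{l+1}/b_l|^\lambda\exp(C\omega_l^2)$. As $\lambda\ge\frac32$ and $\sum_l\omega_l^2\lesssim m$, we get
\begin{equation}\label{eq:Pi}
|\Pi_{i,j}|\lesssim(s_i/s_j)^{3/2},\qquad i\le j.
\end{equation}

\emph{Step 2: the fixed point.} Let $\mathcal T(d,v)=(\tilde d,\tilde v)$ be given by the right-hand sides of \eqref{eq:d} and of the last equation in \eqref{eq:system}. We use the norm
\[
\|(d,v)\|:=\sup_{j\ge0}\big(m^{-1}s_j^{5/4}|d_j|+\omega_j^{-3/2}[v_j]_j\big).
\]
Let $\|(d,v)\|\le\varrho\le1$. Then $|a_j|+[v_j]_j\lesssim\omega_j$, and \eqref{eq:shell} gives
\[
|g_j|_j\lesssim\omega_j^2,\qquad|M_j-Q(a_j)|\lesssim\omega_j[v_j]_j\lesssim\omega_j^{5/2}.
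\]
Since $\omega_j\le(1+|i-j|)\omega_i$, Lemma \ref{lem:half} yields
\[
[\tilde v_i]_i\lesssim\sum_j2^{-|i-j|}\omega_j^2\lesssim\omega_i^2\le m^{1/2}\omega_i^{3/2}.
\]
Next, $|b_i-b_{i+1}-cb_i^2|\lesssim\omega_i^3$, so that $|\xi_i|\lesssim(\varrho^2+m^{1/2})m^2s_i^{-5/2}$. By \eqref{eq:Pi} and $\sum_{i<j}m/s_i\le2\log s_j$,
\[
|\tilde d_j|\lesssim ms_j^{-3/2}\big(\varepsilon+(\varrho^2+m^{1/2})\log s_j\big)\lesssim(\varepsilon+\varrho^2+m^{1/2})\,ms_j^{-5/4}.
\]
Hence $\|\mathcal T(d,v)\|\lesssim\varepsilon^{1/2}+\varrho^2$. The map $\mathcal T$ is a polynomial of degree two in $(d,v)$, and the same estimates applied to differences bound its Lipschitz constant on the ball by $C(\varepsilon^{1/2}+\varrho)$. We choose first $\varrho$ and then $\varepsilon$ small. Then $\mathcal T$ is a contraction of the ball, uniformly in $F\in\cK$.

Every component of the iterates $\mathcal T^l(0,0)$ is holomorphic in $F$ and real for real $F$. The same therefore holds for the fixed point. It satisfies $[U]_j\lesssim\omega_j$ and, for fixed $F$,
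\begin{equation}\label{eq:asymp}
[\,cj\,U-S_{e_3}]_j=O(j^{-1/4}).
\end{equation}

\emph{Step 3: there is no force at the origin.} Since $a_j\to0$, we have $a_i=\sum_{j\ge i}M_j$. Thus \eqref{eq:system} states that
\[
U=\sum_{j\ge0}\cG g_j\qquad\text{in }B_1^+.
\]
By Lemma \ref{lem:half}, $\sup_i[\cG g_j]_i\lesssim\omega_j^2$, and this is summable in $j$. So the series converges in $W^{1,1}(B_1^+)$, and in $H^1$ away from the origin. Moreover, $\sum_j g_j=-N(U,U)$ converges in $L^1(B_1^+)$. It follows that $U$ is solenoidal and that
\begin{equation}\label{eq:exact}
\int_{B_1^+}2\mu D(U):D(\psi)+N(U,U)\cdot\psi=0
\end{equation}
for all $\psi\in\cV$ that vanish outside $B_1^+$ and are Lipschitz near the origin. We set $U^\infty:=U$, and $G_F:=0$ if $J=\infty$.

\emph{Step 4: regularized jets.} For $J<\infty$ let
\[
g^J:=\sum_{j<J}g_j+\frac{1_{A_J}}{|A_J|}\,a_J,\qquad U^J:=\cG g^J,\qquad G_F:=1_{B_1^+}N(U^J,U^J)+g^J .
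\]
Then $\int g^J=F$, and $U^J$ satisfies \eqref{eq:exact} with right-hand side $\int G_F\cdot\psi$. Lemma \ref{lem:half} and the identity $a_J=\sum_{j\ge J}M_j$ give
\[
[U^J-U]_i\lesssim2^{i-J}\omega_J\quad(i<J),\qquad[U^J]_i\lesssim2^{J-i}\omega_J\quad(i\ge J).
\]
In particular $[U^J]_i\lesssim\omega_i$ for all $i$. On $A_i$ with $i<J$ we have $G_F=N(U^J,U^J)-N(U,U)$. Summing over all shells by means of \eqref{eq:shell}, we obtain $\|G_F\|_{L^1}\lesssim\omega_J\le1/J$. Finally, $g^J\in L^{3/2}$ is holomorphic in $F$ with norm at most $C_J|F|$. Hence the same is true of $U^J\in\cV$ and $G_F\in L^{3/2}$.

\emph{Step 5: localization.} Let $\chi\in C_c^\infty(\{|x|<1\})$ equal $1$ for $|x|\le\frac12$. For a solenoidal field $\psi$ on $B_1^+$, the odd extension of $\nabla\chi\cdot\psi$ across $\{x_3=0\}$ has mean zero on $\{\frac12<|x|<1\}$. Bogovski\u\i's operator writes it as the divergence of a field $\mathsf B\psi\in H^1_0(\{\frac12<|x|<1\})$, which is linear in $\psi$ and satisfies $\|\mathsf B\psi\|_{H^1}\lesssim\|\psi\|_{L^2(A_0)}$. Then $\mathcal C\psi:=\chi\psi-\mathsf B\psi$ is solenoidal in $\R^3_+$, equals $\psi$ on $B^+_{1/2}$ and vanishes outside $B^+_1$. We define $Y_F:=\mathcal CU^J$. Assertions (a), (c) and (d) follow from Steps 2 and 4.

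It remains to prove (b). The integrals over the shells are holomorphic in $F$ and their sum converges locally uniformly, so $E_F(\psi)$ is holomorphic. Applying $\mathcal C$ at scale $\frac12$, we split $\psi=\psi_1+\psi_2$ into solenoidal fields, where $\psi_1$ vanishes outside $B_{1/2}^+$, $\psi_2$ vanishes on $B_{1/4}^+$ and $\|\psi_2\|_{H^1}\lesssim\|\psi\|_{H^1}$. By Steps 3 and 4, $E_F(\psi_1)=0$. The term $E_F(\psi_2)$ involves only $A_0$ and $A_1$. Hence
\[
|E_F(\psi)|\lesssim|F|\,\|\psi\|_{H^1(B_1^+)} .
\]
For a constant vector $e$, we use that $Y_F=U^J$ on $B_{1/2}^+$ and that $\sum_jM_j=F$, respectively $\int g^J=F$. This gives
\[
E_F(e)=\int_{B_1^+}\big(N(U^J,U^J)-G_F\big)\cdot e+O(|F|^2|e|)=-F\cdot e+O(|F|^2|e|).
\]
We apply the first estimate to $\psi-\langle\psi\rangle$ and the second to $\langle\psi\rangle$. Poincar\'e's inequality then yields (b).
\end{proof}

\subsection{Jets on the interface}
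For $x_0\in\Gamma$, $\nu:=-n(x_0)$ and small $h>0$ we put
\[
\cK(x_0,h):=\{F\in\R^3:\ |F-(F\cdot\nu)\nu|\le\tfrac\varepsilon2F\cdot\nu,\ |F|\le h\},\qquad O:=\Omega_f\cap B(x_0,5h).
\]
We denote by $\langle\varphi\rangle_O$ the mean value of $\varphi$ over $O$ and set
\[
\|\varphi\|_{x_0,h}:=h^{-1/2}\|\nabla\varphi\|_{L^2(O)}+h^{1/2}\|\varphi\|_{H^1(\Omega_f)}.
\]

\begin{lemma}\label{lem:curved}
There is $h_0>0$ such that for all $x_0\in\Gamma$, $h\le h_0$, $2\le J\le\infty$ and $F\in\cK(x_0,h)$ there are fields $z_F$ and $f_F$ on $\Omega_f$, vanishing outside $B(x_0,2h)$, with the following properties. The implicit constants do not depend on $x_0,h,J,F$.
\begin{enumerate}[(a)]
\item For $1<r<\infty$ the map $F\mapsto z_F\in\cW_r$ is continuous, and $\|z_F\|_{\cW_r}\lesssim|F|^{1-1/r}$. For $F\ne0$ and $l=0,1,2$ we have $\|\partial_F^lz_F\|_{\cW_\infty}\lesssim|F|^{1-l}$.
\item For smooth $\varphi\in V$,
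\[
\int_{\Omega_f}2\mu D(z_F):D(\varphi)+\big(N(z_F,z_F)-f_F\big)\cdot\varphi=-F\cdot\langle\varphi\rangle_O+\ell_F(\varphi),
\]
where $\ell_0=0$ and $|\partial_F^l\ell_F(\varphi)|\lesssim|F|^{1-l}\|\varphi\|_{x_0,h}$ for $F\neq0$ and $l=0,1$.
\item If $J=\infty$, then $f_F=0$, and for $F\ne0$ the field $z_F$ has the asymptotics of Theorem \ref{thm:nonunique}(iii).
\item If $J<\infty$, then $\|f_F\|_{L^1}\lesssim1/J$, and $F\mapsto(z_F,f_F)\in V\times L^{3/2}$ is Lipschitz continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Cartesian coordinates with $x_0=0$ and $\nu=e_3$. Near $x_0$ we have $\Omega_f=\{x_3>\gamma(x')\}$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The map $y\mapsto x=(y',y_3+\gamma(y'))$ preserves volume and has Jacobian matrix $\mathsf T(y)=\mathbb I+O(|y|)$. Put $z_0=f_0=0$, and for $F\in\cK$
\[
Y^h(y):=h^{-1}Y_F(y/h),\qquad z_F(x):=\mathsf T(y)Y^h(y),\qquad f_F(x):=h^{-3}\mathsf T(y)^{-\top}G_F(y/h).
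\]
By Piola's identity $z_F$ is solenoidal.

Each non-zero $F\in\cK(x_0,h)$ is the centre of a complex ball in $\cK$ with radius comparable to $|F|$. By Cauchy's estimates, it is enough to prove the bounds for $l=0$ and complex $F\in\cK$ with $|F|\le2h$. For the same reason, (d) follows from Proposition \ref{prop:jet}(d).

Let $\rho_j:=2^{-j}h$. On the shell $hA_j$, the $L^1$-norm of $\nabla z_F$ is $O(\rho_j[Y_F]_j)$ and its $L^2$-norm is $O(\rho_j^{-1/2}[Y_F]_j)$. Since $(L^1,L^2)_{2/3,r}=L^{3/2,r}$, the $J$-method of real interpolation \cite[Chapter 3]{BL} gives
\[
\|z_F\|_{\cW_r}\lesssim\big\|([Y_F]_j)_{j\ge0}\big\|_{\ell^r},\qquad1\le r\le\infty.
\]
The same holds for differences and for derivatives in $F$. Proposition \ref{prop:jet}(a) and dominated convergence in $\ell^r$ now give (a).

For (b), write $\varphi(x)=\mathsf T(y)\psi(y)$. Then $\psi$ is solenoidal. The integral in (b) differs from $E_F(\psi(h\,\cdot))$ by at most a constant times
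\[
\int_{B_h^+}\big(|y||\nabla Y^h|+|Y^h|\big)|\nabla\psi|+\big(|\nabla Y^h|+|Y^h|+|y||Y^h||\nabla Y^h|+|Y^h|^2\big)|\psi| .
\]
On $hA_j$, the $L^2$-norm of the first bracket and the $L^{6/5}$-norm of the second are $O(|F|\rho_j^{1/2})$. So this error is $O(|F|h^{1/2}\|\varphi\|_{H^1})$. By Poincar\'e's inequality and $\|\varphi\|_{L^2(O)}\lesssim h\|\varphi\|_{H^1}$, the field $\tilde\psi:=\psi(h\,\cdot)$ satisfies
\[
\|\nabla\tilde\psi\|_{L^2(B_1^+)}+|\langle\tilde\psi\rangle-\langle\varphi\rangle_O|+h|\langle\tilde\psi\rangle|\lesssim\|\varphi\|_{x_0,h}.
\]
As $|F|\le2h$, Proposition \ref{prop:jet}(b) yields (b).

Finally, if $x$ stays in a compact subset of $\R^3_+$, then $\rho x$ corresponds to shells $hA_j$ with $j=\log(1/\rho)/\log2+O(1)$. Hence (c) follows from Proposition \ref{prop:jet}(c) and the identity $\log2/(4\pi\mu c)=4\mu/(2-\theta)$.
\end{proof}

We also need to switch jets on and off.

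\begin{lemma}\label{lem:time}
Let $F(t)=\alpha(t)^2\tilde F(t)$, where $\alpha\colon[0,T]\to[0,1]$ and $\tilde F\colon[0,T]\to\cK(x_0,h)$ are smooth. Assume that $\|\alpha\|_{C^2}\le K$, $\|\tilde F\|_{C^2}\le K\eta$ and $|\tilde F|\ge\eta/K$ for some $K,\eta>0$. Then, with constants depending on $K$,
\[
\|z_{F(\cdot)}\|_{C^{1,1}([0,T];\cW_\infty)}\lesssim\eta,\qquad\|\ell_{F(\cdot)}(\varphi)\|_{C^{0,1}([0,T])}\lesssim\eta\|\varphi\|_{x_0,h}.
\]
Moreover, $z_{F(t)}$ and $\partial_tz_{F(t)}$ vanish wherever $\alpha(t)=0$.
\end{lemma}

\begin{proof}
Where $\alpha\ne0$ we have $|\dot F|\lesssim\eta\alpha$ and $|\ddot F|+|\dot F|^2/|F|\lesssim\eta$. By Lemma \ref{lem:curved}(a), the $\cW_\infty$-norms of $z_{F(t)}$, $\partial_tz_{F(t)}$ and $\partial_t^2z_{F(t)}$ are there $O(\eta\alpha^2)$, $O(\eta\alpha)$ and $O(\eta)$. Hence $z_{F(t)}$ is differentiable with derivative zero at the zeros of $\alpha$, and its derivative is Lipschitz on $[0,T]$. The estimate for $\ell_{F(t)}$ follows in the same way from Lemma \ref{lem:curved}(b).
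\end{proof}

\section{Non-uniqueness and loss of the stress conditions}

In this section constants may depend on $T$ and on the given flow $(\bar u,\bar p)\in\E$. Let
\[
Z=\sum_iz_{F_i(t)},\qquad f=\sum_if_{F_i(t)}
\]
be finite sums of jets as in Lemma \ref{lem:time}, placed at points $x_i$ such that the balls $B(x_i,2h)$ are disjoint. We write $O_i$ for the corresponding sets $O$. The jets do not interact, so Lemma \ref{lem:curved}(b) gives
\begin{equation}\label{eq:res}
\cR_f(\bar u+Z,\bar p)\Phi=\cR_0(\bar u,\bar p)\Phi+\sum_i\big(-F_i\cdot\langle\varphi\rangle_{O_i}+\ell_{F_i}(\varphi)\big)+(\mathcal LZ)\Phi,
\end{equation}
where
\[
(\mathcal LZ)\Phi:=\int_{\Omega_f}\big(\partial_tZ+N(\bar u,Z)+N(Z,\bar u)\big)\cdot\varphi+\int_\Gamma\big(\beta Z_\tau\cdot\varphi-\Lambda(Z\cdot n)\zeta\big).
\]
By \eqref{eq:tri} and the embeddings of Section \ref{sec:prelim},
\begin{equation}\label{eq:LZ}
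\|\mathcal LZ\|_\F\lesssim\|Z\|_{C^{1,1}([0,T];\cW_\infty)}.
\end{equation}

Suppose that $J=\infty$ and that Proposition \ref{prop:perturb} applies. We claim that the resulting solution is strong away from $\Sigma=\{x_i\}$. Indeed, for almost every $t$ the pair $(u,p)$ is of class $H^1$ away from $\Sigma$, and its time derivative is in $L^2$. Thus $p$ solves a Poisson equation with right-hand side in $L^2$ and Neumann datum in $H^{1/2}_{\rm loc}(\Gamma\setminus\Sigma)$, and so it is of class $H^2$ away from $\Sigma$. Then $u$, with the pressure $\pi+\frac\theta2|u|^2$, solves a Stokes system with right-hand side locally in $L^{3/2}$ and traction locally in $H^{1/2}$. Elliptic regularity gives $u\in W^{2,3/2}$ away from $\Sigma$. Hence $N(u,u)\in L^2$ and $u\in H^2$ there, and integration by parts yields the claim.

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Choose a smooth $\alpha\colon[0,T]\to[0,1]$ with $\{\alpha\ne0\}=I$. We use a single jet at $x_0$ with $h=h_0$, $J=\infty$ and $F(t)=\eta\,\alpha(t)^2\nu$, where $\eta>0$ is small. Since $\cR_0(\bar u,\bar p)=0$, Lemma \ref{lem:time}, \eqref{eq:res} and \eqref{eq:LZ} show that $R=\cR_0(\bar u+Z,\bar p)$ satisfies
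\[
\|Z\|_{C^{1,1}([0,T];\cW_\infty)}+\|R\|_\F=O(\eta),
\]
and that $Z$ and $R$ vanish on $[0,\inf I]$. For small $\eta$, Proposition \ref{prop:perturb} gives a weak solution $(u,p)=(\bar u+Z+w,\bar p+w_p)$ which satisfies (i), with $\|(w,w_p)\|_\E=O(\eta)$. By Lemma \ref{lem:curved}(a), $Z\in C([0,T];\cW_r)$ with norm $O(\eta^{1-1/r})$ for $1<r<\infty$. This proves (ii).

For $t\notin I$ we have $Z(t)=0$. For $t\in I$, the field $(\bar u+w)(t)\in H^1$ contributes $O(\rho^{1/2}\log\frac1\rho)$ to the expression in (iii). Thus (iii) follows from Lemma \ref{lem:curved}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steady}]
Take $(\bar u,\bar p)=0$ and $Z=z_{\eta\nu}$ with $h=h_0$ and $J=\infty$. By \eqref{eq:res}, the residual is a time-independent element of $\V'$ of norm $O(\eta)$. For $\kappa=0$ the form $\fa$ is coercive. We may therefore repeat the proof of Proposition \ref{prop:perturb} in $\V$, with $\mathcal S$ replaced by the Lax--Milgram inverse of $\fa$.
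\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
\emph{Step 1: the load.} Integration by parts gives $\cR_0(\bar u,\bar p)\Phi=\int_\Gamma g\cdot\varphi$, where
\[
g:=\sigma(\bar u,\bar\pi)n+\big(\bar p-\tfrac\theta2|\bar u|^2\big)n+\beta(\bar u+\kappa k\nabla\bar p)_\tau
\]
is the defect in \eqref{eq:stress}. Let $\delta_1>0$. In general we put $\tilde g:=g$ and $\alpha:=1$. If $g(0)=0$, we instead multiply $g$ by a cut-off in time. This gives a smooth $\tilde g$ which vanishes near $t=0$ and satisfies $\|g-\tilde g\|_{H^1(0,T;L^2(\Gamma))}\le\delta_1$. We then choose a smooth $\alpha$ with values in $[0,1]$ such that $\alpha(0)=0$ and $\alpha^2\tilde g=\tilde g$.

Every $\varphi\in V$ satisfies $\int_\Gamma\varphi\cdot n=0$. Hence, for any constant $L$,
\begin{equation}\label{eq:shift}
\int_\Gamma\tilde g\cdot\varphi=\alpha^2\int_\Gamma(\tilde g-Ln)\cdot\varphi .
\end{equation}
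This freedom allows us to make the load point into the fluid.

\emph{Step 2: the array of jets.} Let $\{x_i\}$ be a maximal $4h$-separated subset of $\Gamma$. It has $O(h^{-2})$ elements, the balls $B(x_i,2h)$ are disjoint, and the sets $O_i$ have bounded overlap. The Voronoi cells $\Gamma_i\subset\Gamma$ of the $x_i$ lie within distance $4h$ of $x_i$, and their areas are comparable to $h^2$. Put
\[
\tilde F_i(t):=\int_{\Gamma_i}(\tilde g(t)-Ln)=|\Gamma_i|\Big(-Ln(x_i)+O\big(\|\tilde g\|_\infty+Lh\big)\Big),\qquad F_i:=\alpha^2\tilde F_i .
\]
We fix $L$ so large that $\tilde F_i(t)\in\cK(x_i,h)$ and $|\tilde F_i(t)|\ge|\Gamma_i|$ for all small $h$. Then Lemma \ref{lem:time} applies with $\eta=h^2$. From now on constants may depend on $\tilde g$, $\alpha$ and $L$, but not on $h$ or $J$. Since the supports are disjoint, Lemmas \ref{lem:time} and \ref{lem:curved}(a) give
\begin{equation}\label{eq:Zsmall}
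\|Z\|_{C^{1,1}([0,T];\cW_\infty)}\lesssim(h^{-2})^{2/3}h^2=h^{2/3},\qquad\|Z(t)\|^3_{L^3}\lesssim\sum_i|F_i(t)|^2\lesssim h^2 .
\end{equation}

\emph{Step 3: the residual.} By \eqref{eq:res} and \eqref{eq:shift}, $R:=\cR_f(\bar u+Z,\bar p)$ is given by
\[
R\Phi=\int_\Gamma(g-\tilde g)\cdot\varphi+\sum_i\Big(\alpha^2\int_{\Gamma_i}(\tilde g-Ln)\cdot\big(\varphi-\langle\varphi\rangle_{O_i}\big)+\ell_{F_i}(\varphi)\Big)+(\mathcal LZ)\Phi .
\]
The trace and Poincar\'e inequalities give $\|\varphi-\langle\varphi\rangle_{O_i}\|_{L^1(\Gamma_i)}\lesssim h^{3/2}\|\nabla\varphi\|_{L^2(O_i)}$. Together with Lemma \ref{lem:time}, this bounds the $C^{0,1}([0,T])$-norm of the $i$-th summand by a multiple of $h^2\|\varphi\|_{x_i,h}$. By the Cauchy--Schwarz inequality,
\[
\sum_ih^2\|\varphi\|_{x_i,h}\lesssim h^{3/2}h^{-1}\|\nabla\varphi\|_{L^2}+h^{5/2}h^{-2}\|\varphi\|_{H^1}\lesssim h^{1/2}\|\varphi\|_{H^1}.
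\]
In view of \eqref{eq:LZ} and \eqref{eq:Zsmall}, we conclude that $\|R\|_\F\le C\delta_1+O(h^{1/2})$, where $C$ depends only on the geometry. If $g(0)=0$, then $Z(0)=0$ and $R(0)=0$.

\emph{Step 4: conclusion.} We choose first $\delta_1$ and then $h$ small. For every $J$, Proposition \ref{prop:perturb} provides a weak solution $(u,p)=(\bar u+Z+w,\bar p+w_p)$ with force $f$. It satisfies \eqref{eq:approx} by \eqref{eq:Zsmall}, and it has the initial data of $(\bar u,\bar p)$ if $g(0)=0$.

For $J=\infty$ we have $f=0$, and we obtain (a). For $J<\infty$, Lemma \ref{lem:curved}(d) shows that $Z\in C^{0,1}([0,T];V)$, so that the solution is regular. It also shows that $f\in C([0,T];L^{3/2})$ and $\|f(t)\|_{L^1}\lesssim h^{-2}/J$. Choosing $J$ large, we obtain (b).
\end{proof}

\section{Uniqueness at the endpoint}\label{sec:unique}

We adapt the argument of Meyer \cite{Mey} and estimate the difference of two solutions in the largest space $\cW_\infty$ of our scale.

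\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(u_1,p_1)$ and $(u_2,p_2)$ be the two solutions. By continuity it suffices to show that they agree on some interval $[0,t_1]$ with $0<t_1\le1$. All time norms below refer to this interval, and the constants do not depend on $t_1$. Put $d:=u_1-u_2$, $e:=p_1-p_2$ and
\[
g:=-N(u_1,d)-N(d,u_2)\in C([0,t_1];L^1),\qquad d_1(t):=\int_0^te^{-(t-s)\mathsf A}\mathsf Pg(s)\,ds .
\]
By \eqref{eq:sg} and Young's inequality,
\begin{equation}\label{eq:d1a}
\|d_1\|_{L^2(W^{1,6/5})}\lesssim t_1^{1/4}\|g\|_{L^2(L^1)}.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal function of $s\mapsto1_{[0,t_1]}(s)\|g(s)\|_{L^1}$. We split the integral defining $d_1(t)$ at $t-s=\lambda$. By \eqref{eq:sg}, for every $\lambda>0$ the gradient $\nabla d_1(t)$ is the sum of a function of $L^{6/5}$-norm $O(\lambda^{1/4}\mathcal M(t))$ and a function of $L^2$-norm $O(\lambda^{-1/4}\mathcal M(t))$. Since $(L^{6/5},L^2)_{1/2,\infty}=L^{3/2,\infty}$, we get $\|d_1(t)\|_{\cW_\infty}\lesssim\mathcal M(t)$. Hence
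\begin{equation}\label{eq:d1b}
\|d_1\|_{L^2(\cW_\infty)}\lesssim\|g\|_{L^2(L^1)}.
\end{equation}

Next consider $d_2:=d-d_1\in C([0,t_1];L^2_\sigma)$. We test the equation for $d$ with the eigenfunctions of $\mathsf A$. This shows that $d_2$ has the same Fourier coefficients as the variational solution of $y'+\mathsf Ay=b$, $y(0)=0$, where $b\in L^2(V')$ is given by
\[
\langle b,\varphi\rangle:=-\int_\Gamma(en+\beta d_\tau)\cdot\varphi-\beta\kappa k\langle\nabla_\Gamma e,\varphi\rangle_\Gamma .
\]
Thus $W:=(d_2,e)$ belongs to $L^2(\V)\cap H^1(\V')$. It satisfies $W(0)=0$ and
\[
\frac d{dt}(W,\Phi)+\fa(W,\Phi)=\int_\Gamma\big(\Lambda(d_1\cdot n)\zeta-\beta(d_1)_\tau\cdot\varphi\big),\qquad\Phi\in\V .
\]
The norm of the right-hand side in $\V'$ is $O(\|d_1\|_{W^{1,6/5}})$. The energy estimate based on \eqref{eq:garding}, together with \eqref{eq:d1a}, gives $\|W\|_{L^2(\V)}\lesssim t_1^{1/4}\|g\|_{L^2(L^1)}$. Combining this with \eqref{eq:d1a} and \eqref{eq:d1b}, we find
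\begin{equation}\label{eq:dfinal}
\|d\|_{L^2(\cW_\infty)}\lesssim\|g\|_{L^2(L^1)},\qquad\|d\|_{L^2(W^{1,1})}+\|e\|_{L^2(H^1)}\lesssim t_1^{1/4}\|g\|_{L^2(L^1)}.
\end{equation}

Let $\eta>0$. Smooth fields are dense in the Sobolev space built on $L^{3/2,1}$, and $u_1,u_2\in C([0,T];\cW_1)$ have the same initial value. So there is a smooth field $u_*$ such that, for small $t_1$,
\[
\|u_i(t)-u_*\|_{L^{3,1}}+\|\nabla(u_i(t)-u_*)\|_{L^{3/2,1}}\le\eta,\qquad0\le t\le t_1,\ i=1,2 .
\]
We pair $L^{3,1}$ with $L^{3/2,\infty}$ and $L^{3/2,1}$ with $L^{3,\infty}$. This is the step that requires $r=1$. It gives
\[
\|g(t)\|_{L^1}\le C\eta\|d(t)\|_{\cW_\infty}+C(u_*)\|d(t)\|_{W^{1,1}} .
\]
We insert \eqref{eq:dfinal} and choose first $\eta$ and then $t_1$ small. It follows that $g=0$ on $[0,t_1]$. By \eqref{eq:dfinal}, $d=0$ and $e=0$ there.
\end{proof}

\end{document}
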